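\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Multiplicative dependence in polynomial orbits]
{On multiplicative dependence in polynomial orbits: a simple proof of the generalised Northcott theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ostafe, Sha, Shparlinski and Zannier have shown that, for a squarefree polynomial over a number field (with one more condition in degree two), only finitely many points of the field have an orbit containing a multiplicatively dependent pair. We give a short proof, valid for every polynomial with at least two distinct roots. It is elementary except for one application of the Faltings theorem; in particular, linear forms in logarithms are no longer needed. For monic polynomials the Faltings theorem can be dropped too, and the result becomes effective.
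\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Two non-zero algebraic numbers $x$ and $y$ are called \textit{multiplicatively dependent} when $x^ay^b=1$ for some pair of integers $(a,b)\ne(0,0)$. Given a polynomial $f$ over a number field $\K$, put
$$
f^{(0)}=X \qquad\text{and}\qquad f^{(n)}=f\bigl(f^{(n-1)}\bigr),\quad n\ge1 .
$$

If $\deg f\ge2$, then by the \textit{Northcott theorem} only finitely many $\alpha\in\K$ satisfy $f^{(m)}(\alpha)=f^{(n)}(\alpha)$ for some $m\ne n$. Ostafe, Sha, Shparlinski and Zannier~\cite[Theorem~4.11]{OSSZ} have found that equality can be weakened here to multiplicative dependence. They assume that $f$ has no multiple roots and, if $\deg f=2$, that the same holds for $f^{(2)}$. This generalisation of the Northcott theorem is our subject. The results of~\cite{OSSZ} over infinite abelian extensions are separate from it and are not treated here.

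The theorem has since been extended to dependence modulo a finitely generated group, when $0$ is not periodic, by B\'erczes, Ostafe, Shparlinski and Silverman~\cite[Theorem~1.7]{BOSS}. See also Li and Shparlinski~\cite{LS} for related effective bounds for integral starting points, and Young~\cite{You} for pairs of orbits.

The proof in~\cite{OSSZ} draws on four substantial tools:
\begin{itemize}
\item[(a)] a bound for the exponents in a multiplicative relation, derived in~\cite{OSSZ2} from theorems of Bombieri, Masser and Zannier~\cite{BMZ} and of Amoroso and Zannier~\cite{AZ};
\item[(b)] height bounds for integral points on hyperelliptic and superelliptic curves~\cite[Theorems~2.1 and~2.2]{BEG};
\item[(c)] the theorem of Schinzel and Tijdeman~\cite{ST} on perfect powers among polynomial values, in the form~\cite[Theorem~2.3]{BEG};
\item[(d)] the Faltings theorem~\cite{Fal}.
\end{itemize}
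Both (b) and (c) are obtained from lower bounds for linear forms in complex and $p$-adic logarithms. We show that (a) and (b) are unnecessary, and we prove (c) from the box principle. Thus only (d) remains.

\subsection{General notation and convention}

We write $d_\K=[\K:\Q]$, and $\UU$ for the group of all roots of unity. For a place $v$ of $\K$, the absolute value $|\cdot|_v$ extends the usual real or $p$-adic one on $\Q$, and $n_v=[\K_v:\Q_v]/d_\K$. If $v$ is finite, $\ord_v:\K^*\to\Z$ is the normalised valuation. The letter $\cS$ always stands for a finite set of places which includes the infinite ones.

With $\log^+a=\log\max\{1,a\}$, the Weil height and its part at $\cS$ are
$$
\hh(\alpha)=\sum_v n_v\log^+|\alpha|_v
\qquad\text{and}\qquad
\hh_\cS(\alpha)=\sum_{v\in\cS} n_v\log^+|\alpha|_v .
$$
For $\alpha\in\K^*$ we set $\ell(\alpha)=(\log|\alpha|_v)_v$. Real vectors $(a_v)_v$ of finite support are given the norm $\|(a_v)_v\|=\sum_v n_v|a_v|$.

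Each of $U=O(V)$, $U\ll V$ and $V\gg U$ means $|U|\le cV$ for a constant $c$, whose dependence on the data is specified in each proof.

\subsection{Main results and methods}

In Theorem~\ref{thm:main} we prove the generalised Northcott theorem for all $f$ with at least two distinct roots, which covers~\cite[Theorem~4.11]{OSSZ} in full. In Theorem~\ref{thm:monic} we remove the tool (d) as well when $f$ is monic, and obtain an effective height bound.

Up to roots of unity, two dependent elements of an orbit are powers $w^r$ and $w^t$ of a single number. A comparison of heights shows that $t$ controls both $r$ and the distance between the two positions. So a bound for $t$ leaves only finitely many equations in the one unknown $w$. This observation replaces (a) and (b), and with them the special treatment of quadratic polynomials. The division into integral and non-integral points, and the curve used for the latter, are taken from~\cite{OSSZ}.

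Section~\ref{sec:prelim} lists the facts that we quote, and Section~\ref{sec:arith} contains the proof of (c). There we use Thue's method: the Siegel lemma, divided derivatives and a Wronskian. The closest earlier uses of this scheme are by Bombieri and Cohen~\cite{BC}, following Bombieri~\cite{Bom}, and by Amoroso, Masser and Zannier~\cite{AMZ}. Applying the box principle to the exponents of units is an idea of Stark and of Bombieri; see Calegari, Dimitrov and Tang~\cite{CDT} for the history and for another way of avoiding linear forms in logarithms. Our version is short because we allow a \textit{real} exponent in Lemma~\ref{lem:thue}. The box principle can then place the auxiliary point so close to $1$ that the crudest estimates suffice, at finite and infinite places alike.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Heights}

We need only basic properties of heights, for which we refer to~\cite[Chapters~1 and~2]{BG}. A subset of $\K$ of bounded height is finite, and the non-zero numbers of height $0$ are the roots of unity. Hence $\UU\cap\K$ is finite and $\hh$ has a positive lower bound on $\K^*\setminus\UU$. We have $\hh(\zeta\alpha^r)=|r|\hh(\alpha)$ for $\zeta\in\UU$ and $r\in\Z$, and $\hh(\alpha-1)\le\hh(\alpha)+\log2$. For a fixed rational function $\varphi$ we have $\hh(\varphi(\alpha))=(\deg\varphi)\hh(\alpha)+O(1)$.

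For $\alpha\in\K^*$ the product formula gives $\|\ell(\alpha)\|=2\hh(\alpha)$ and, at every place $v$, the Liouville inequality
\begin{equation}
\label{eq:liouville}
\log|\alpha|_v\ge-d_\K\hh(\alpha).
\end{equation}

\subsection{Small solutions of linear systems}

The following consequence of the box principle is the Siegel lemma; see~\cite[Lemma~2.9.1]{BG}.

\begin{lemma}
\label{lem:siegel}
A system of $M$ homogeneous linear equations in $N>M$ unknowns, with integer coefficients of absolute value at most $A\ge1$, has a non-zero integer solution whose entries have absolute value at most $(NA)^{M/(N-M)}$.
\end{lemma}

\subsection{Rational points on curves}

The Faltings theorem~\cite{Fal} states that a smooth, projective, geometrically irreducible curve of genus at least $2$ over a number field has finitely many points over that field. It is used only through the next statement.

\begin{lemma}
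\label{lem:curve}
Let $f\in\K[X]$ have degree $d$ and at least two distinct roots, and let $\eta\in\K^*$. Then the equation $f(Z)=\eta Y^{d^3}$ has finitely many solutions in $\K^2$.
\end{lemma}

\begin{proof}
Extend $\K$ so that all geometric components of this curve are defined over it. On the smooth projective model of a component, of genus $g$ say, $Z$ is a function of some degree $N\ge1$. At a point above a root of $f$, or above $\infty$, the order of $f(Z)$ is a non-zero multiple of $d^3$. So the ramification index of $Z$ there is at least $d^2\ge4$. There are at least three such fibres, and the Riemann--Hurwitz formula gives
$$
2g-2\ge-2N+3(N-N/4)>0 .
$$
Thus the Faltings theorem applies to every component.
\end{proof}

\section{Arithmetic properties of high powers}
\label{sec:arith}

\subsection{Approximate powers of a number close to $1$}

The second condition in~\eqref{eq:hyp} below says that, as far as absolute values are concerned, $\xi$ resembles the $\tau$-th power of $\theta$.

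\begin{lemma}
\label{lem:thue}
For $0<\delta\le1$ there is $C\ge1$, depending only on $\delta$ and $d_\K$, with the following property. If $\theta,\xi\in\K^*$, a place $v$ and a real number $\tau\ge C$ satisfy
\begin{equation}
\label{eq:hyp}
0<|\theta-1|_v\le\exp(-C)
\qquad\text{and}\qquad
\|\ell(\xi)-\tau\ell(\theta)\|\le\tau,
\end{equation}
then $|\xi-1|_v>\exp(-\delta\hh(\xi))$.
\end{lemma}

\begin{proof}
The implied constants in this proof are absolute. We take $C=\varepsilon^{-2}$, where $0<\varepsilon\le1/8$ is sufficiently small in terms of $\delta$ and $d_\K$.

Put $H=\hh(\theta)$. By~\eqref{eq:liouville} applied to $\theta-1$ we have $H\ge C/d_\K-\log2$. So $\varepsilon H\ge1$, and also $\varepsilon\tau\ge1$. By~\eqref{eq:hyp} we have $2\hh(\xi)\ge2\tau H-\tau\ge\tau H$. Suppose that the conclusion fails. Then
\begin{equation}
\label{eq:close}
|\xi-1|_v\le\exp(-\delta\tau H/2)\le1/2 .
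\end{equation}
Set $R=\lceil\varepsilon\tau\rceil$ and $L=\lceil\varepsilon H\rceil$, so that
\begin{equation}
\label{eq:param}
4R\le\tau,\qquad \max\{\tau L,RH\}\le2\varepsilon\tau H,\qquad CRL\ge\tau H .
\end{equation}

\subsubsection*{Step 1: An auxiliary polynomial}
The sets
$$
I_s=\{\lfloor s\tau\rfloor,\lfloor s\tau\rfloor+1,\ldots,\lfloor s\tau\rfloor+4R-1\},
\qquad s=0,\ldots,L-1,
$$
are pairwise disjoint and lie in $[0,\tau L)$. We want a non-zero polynomial
$$
P=\sum_{s=0}^{L-1}P_s,\qquad P_s=\sum_{i\in I_s}p_iX^i\in\Z[X],
$$
which vanishes at $1$ to order at least $3RL$. This amounts to the equations $\sum_i\binom ijp_i=0$ for $0\le j<3RL$. Their coefficients are at most $2^{\tau L}$, and there are $4RL\le2^{\tau L}$ unknowns. Lemma~\ref{lem:siegel} provides such a $P$ with $|p_i|\le64^{\tau L}$.

\subsubsection*{Step 2: A multiplicity estimate}
Let $\mu\ge0$ be the order of vanishing at $\theta$ of the non-zero polynomial $Q=\sum_s\xi^{-s}P_s$. We claim that
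\begin{equation}
\label{eq:mu}
\mu\le2RL .
\end{equation}

Let $\nu\le L$ be the number of non-zero $P_s$. They involve disjoint sets of monomials, so they are linearly independent. Hence
$$
W=\det\left(\Bigl(X\frac{d}{dX}\Bigr)^jP_s\right)_{0\le j<\nu,\ P_s\ne0},
$$
which is their Wronskian times a power of $X$, is non-zero. Every entry in the column of $P_s$ is $X^{\lfloor s\tau\rfloor}$ times a polynomial of degree at most $4R-1$. Thus $W$ has at most $\nu(4R-1)$ non-zero roots, counted with multiplicity.

Replacing one of the $P_s$ in the determinant by $P$, or by $Q$, only multiplies $W$ by a non-zero constant. So $W$ vanishes to order at least $3RL-\nu$ at $1$, and to order at least $\mu-\nu$ at $\theta$. As $\theta\ne0,1$, we get
$$
3RL+\mu-2\nu\le\nu(4R-1).
$$
Therefore $\mu\le RL+L$, which proves~\eqref{eq:mu}.

\subsubsection*{Step 3: A non-zero number of small height}
Put $q_i=\binom i\mu p_i\in\Z$, so that $\sum_i|q_i|\le256^{\tau L}$. By the definition of $\mu$,
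$$
\gamma=\frac{\theta^\mu}{\mu!}\,\frac{d^\mu Q}{dX^\mu}(\theta)
=\sum_{s=0}^{L-1}\sum_{i\in I_s}q_i\theta^i\xi^{-s}
$$
is a non-zero element of $\K$. For $i\in I_s$ we have $|i-s\tau|\le4R$. Hence, at every place $u$,
$$
\log|\theta^i\xi^{-s}|_u\le4R\bigl|\log|\theta|_u\bigr|+L\bigl|\log|\xi|_u-\tau\log|\theta|_u\bigr| .
$$
The right-hand side does not depend on $i$ or $s$. Summing over $u$ with the weights $n_u$, and using~\eqref{eq:hyp} and~\eqref{eq:param}, we obtain
\begin{equation}
\label{eq:hgamma}
\hh(\gamma)\le\tau L\log256+8RH+\tau L\ll\varepsilon\tau H .
\end{equation}

\subsubsection*{Step 4: The size of $\gamma$ at $v$}
By~\eqref{eq:mu}, the polynomial
$$
G=\frac{X^\mu}{\mu!}\,\frac{d^\mu P}{dX^\mu}=\sum_iq_iX^i
$$
vanishes at $1$ to order at least $RL$. Its coefficients in powers of $X-1$ are integers whose absolute values add up to at most $512^{\tau L}$. So
$$
|G(\theta)|_v\le512^{\tau L}\exp(-CRL)\le512^{\tau L}\exp(-\tau H).
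$$
Next, $|\theta|_v\le2$ and $|\xi^{-1}|_v\le2$. For $0\le s<L$ it follows that $|\xi^{-s}-1|_v\le2^L|\xi-1|_v$, and thus
$$
|\gamma-G(\theta)|_v
=\Bigl|\sum_s\sum_{i\in I_s}q_i\theta^i(\xi^{-s}-1)\Bigr|_v
\le1024^{\tau L}|\xi-1|_v .
$$
With~\eqref{eq:close} and~\eqref{eq:param}, these two bounds give
$$
\log|\gamma|_v\le-\delta\tau H/2+O(\varepsilon\tau H).
$$
Comparing this with~\eqref{eq:liouville} and~\eqref{eq:hgamma}, we find $\delta\ll d_\K\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

\subsection{High powers modulo units}

We now construct a suitable $\theta$ whenever $\xi$ is a high power up to an $\cS$-unit.

\begin{lemma}
\label{lem:box}
Let $0<\delta\le1$, and let the integer $t$ be sufficiently large in terms of $\K$, $\cS$ and $\delta$. Suppose that $\xi\in\K^*$ has $\hh(\xi)\ge\delta t$, and that $t\mid\ord_u\xi$ for all $u\notin\cS$. Then $|\xi-1|_v>\exp(-\delta\hh(\xi))$ for all $v\in\cS$.
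\end{lemma}

\begin{proof}
Enlarging $\cS$ strengthens the statement. Since the class group is finite, we may therefore assume that the ring of $\cS$-integers is a principal ideal domain. Fix generators $\psi_1,\ldots,\psi_r$ of the group of $\cS$-units. Then
$$
\xi=\lambda^t\psi_1^{b_1}\cdots\psi_r^{b_r},\qquad \lambda\in\K^*,\quad b_1,\ldots,b_r\in\Z .
$$
Let $v\in\cS$. We may assume that $|\xi-1|_v\le1/2$, as otherwise the conclusion is clear for $t\ge\delta^{-2}$. For $j=0,\ldots,t$ put
$$
\theta_j=\lambda^j\prod_{k=1}^r\psi_k^{\lfloor jb_k/t\rfloor},
\qquad
\Delta_j=\frac jt\ell(\xi)-\ell(\theta_j)=\sum_{k=1}^r\Bigl\{\frac{jb_k}t\Bigr\}\ell(\psi_k),
$$
where the braces denote fractional parts.

The vectors $\Delta_j$ lie in a compact parallelotope which is independent of $\xi$ and $t$. Their coordinates at $v$ are therefore bounded, and $1/2\le|\xi|_v\le2$, so the $\theta_j$ lie in a compact subset of $\K_v^*$ which is also independent of $\xi$ and $t$. Take $C$ from Lemma~\ref{lem:thue}. By the box principle there is an integer $J$, depending only on $\K$, $\cS$ and $\delta$, such that for $t\ge J$ some indices $0\le i<j\le J$ satisfy
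$$
\|\Delta_j-\Delta_i\|\le\delta
\qquad\text{and}\qquad
|\theta_j/\theta_i-1|_v\le\exp(-C).
$$
With $\theta=\theta_j/\theta_i$ and $\tau=t/(j-i)$ we get
$$
\|\ell(\xi)-\tau\ell(\theta)\|=\tau\|\Delta_j-\Delta_i\|\le\delta\tau .
$$
Here $\theta\ne1$, because $\|\ell(\xi)\|\ge2\delta t>\delta\tau$. If $t\ge CJ$, then $\tau\ge C$, and Lemma~\ref{lem:thue} applies.
\end{proof}

\subsection{Perfect powers among polynomial values}

The next lemma contains the Schinzel--Tijdeman theorem, since $\hh_\cS(z)=\hh(z)$ for every $\cS$-integer $z$.

\begin{lemma}
\label{lem:powers}
Let $f\in\K[X]$ have at least two distinct roots. Suppose that
$$
f(z)=\eta w^t\qquad\text{and}\qquad\hh_\cS(z)\ge\hh(z)/3,
$$
where $z\in\K$, $\eta\in\UU\cap\K$, $w\in\K^*\setminus\UU$ and $t$ is a positive integer. Then $t$ is bounded in terms of $f$, $\K$ and $\cS$.
\end{lemma}

\begin{proof}
Constants may depend on $f$, $\K$ and $\cS$. The hypotheses survive if we extend $\K$, replacing $\cS$ by the places above it, and if we enlarge $\cS$. So we may assume that $f=a\prod_i(X-\beta_i)^{e_i}$ with distinct $\cS$-integers $\beta_i$, and that $a$ and all $\beta_i-\beta_j$, $i\ne j$, are $\cS$-units. Put
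$$
\xi=\left(\frac{z-\beta_1}{z-\beta_2}\right)^{e_1e_2}\in\K^* .
$$
Let $u\notin\cS$. If $|z|_u>1$, then $\ord_u\xi=0$. If $|z|_u\le1$, then at most one $z-\beta_i$ is a non-unit at $u$, so each $e_i\ord_u(z-\beta_i)$ equals $0$ or $t\ord_uw$. In both cases $t\mid\ord_u\xi$.

Suppose that $t$ is large. From $\hh(w)\gg1$ and $t\hh(w)=\hh(f(z))$ we get $\hh(z)\gg t$. Also $\hh(\xi)=e_1e_2\hh(z)+O(1)$. Some $v\in\cS$ has $\log|z|_v\ge\hh(z)/(3\#\cS)$, and at this place $|\xi-1|_v\ll|z|_v^{-1}$. Hence
$$
\hh(\xi)\ge\delta t\qquad\text{and}\qquad|\xi-1|_v\le\exp(-\delta\hh(\xi))
$$
for some $\delta\in(0,1]$ depending only on $f$, $\K$ and $\cS$. For large $t$ this contradicts Lemma~\ref{lem:box}.
\end{proof}

\section{Main Results}
\label{sec:main}

\subsection{Finiteness of orbits with a multiplicatively dependent pair}

A squarefree polynomial of degree at least $2$ has two distinct roots, so the following statement includes~\cite[Theorem~4.11]{OSSZ}.

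\begin{theorem}
\label{thm:main}
Let $f\in\K[X]$ have at least two distinct roots. Then the set of $\alpha\in\K$ for which $f^{(m)}(\alpha)$ and $f^{(n)}(\alpha)$ are multiplicatively dependent for some integers $m>n\ge0$ is finite.
\end{theorem}

\begin{proof}
Let $d=\deg f\ge2$. Choose $\cS$ so that the coefficients of $f$ are $\cS$-integers and the leading one is an $\cS$-unit. Choose $B>0$ so that $\hh(f(\beta))\ge\frac32\hh(\beta)$ whenever $\hh(\beta)\ge B$. Below, ``bounded'' means bounded in terms of $f$ and $\K$.

It suffices to bound the height of a point $\alpha$ in our set, and we may assume that $\hh(\alpha)\ge B$. Put
$$
k=m-n,\qquad x=f^{(n)}(\alpha),\qquad z=f^{(k-1)}(x),\qquad y=f(z).
$$
Then $0<\hh(\alpha)\le\hh(x)\le\hh(z)$ and $\hh(y)\ge(3/2)^k\hh(x)$. The numbers $x$ and $y$ are multiplicatively dependent and are not roots of unity. So the group they generate is infinite cyclic modulo torsion. For a suitable generator $w\in\K^*\setminus\UU$ we have
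\begin{equation}
\label{eq:w}
x=\zeta w^r,\qquad y=\eta w^t,\qquad t\ge1,\quad r\ne0,\quad\gcd(r,t)=1,
\end{equation}
with $\zeta,\eta\in\UU\cap\K$. Taking heights gives
$$
t/|r|=\hh(y)/\hh(x)\ge(3/2)^k .
$$

If $t$ is bounded, then so are $|r|$ and $k$. In that case $w$ is a root of one of finitely many Laurent polynomials
$$
f^{(k)}(\zeta X^r)-\eta X^t .
$$
None of them is identically zero, since $f^{(k)}$ has at least two distinct roots and hence is not a monomial. So $\hh(x)$ is bounded. We conclude that \textit{it is enough to bound either $t$ or $\hh(z)$}.

\subsubsection*{Case I: $x$ is an $\cS$-integer}
Then $z$ is an $\cS$-integer with $f(z)=\eta w^t$, and Lemma~\ref{lem:powers} bounds $t$.

\subsubsection*{Case II: $|x|_u>1$ for some $u\notin\cS$}
At $u$ the leading term of $f$ dominates at each iteration, so $|y|_u=|x|_u^{d^k}$. By~\eqref{eq:w} we have $t=rd^k$, that is,
\begin{equation}
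\label{eq:rt}
r=1\qquad\text{and}\qquad t=d^k .
\end{equation}
If $k\le2$, then $t$ is bounded. If $k\ge3$, then $(z,w^{d^{k-3}})$ is a solution of $f(Z)=\eta Y^{d^3}$, and Lemma~\ref{lem:curve} leaves finitely many possibilities for $z$.
\end{proof}

\begin{remark}
For squarefree $f$, Case~I is also settled by quoting~\cite[Theorem~2.3]{BEG}, as in~\cite{OSSZ}. A reader who accepts that result can skip Section~\ref{sec:arith}; the argument above and Lemma~\ref{lem:curve} are then the entire proof.
\end{remark}

\begin{remark}
The proof in~\cite{OSSZ} measures points by their house (the largest absolute value of a conjugate), and sets aside the elements of $\K$ of bounded house as a finite set. As the numbers $1/2,1/3,\ldots$ show, this step needs a correction. Working with the height throughout avoids the issue.
\end{remark}

\subsection{An effective bound for monic polynomials}

When $f$ is monic, Case~II can be handled by the classical method of Runge, that is, by comparing a $d$-th root of $f$ with its polynomial part.

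\begin{theorem}
\label{thm:monic}
If the polynomial $f$ in Theorem~\ref{thm:main} is monic, then the heights of the points $\alpha$ in that theorem are bounded by a number which is effectively computable from $f$ and $\K$.
\end{theorem}

\begin{proof}
The class group and generators of the $\cS$-units can be computed, so all constants in Section~\ref{sec:arith} are effective. The only ineffective step in the proof of Theorem~\ref{thm:main} is thus the appeal to Lemma~\ref{lem:curve}. We keep the notation of that proof and treat Case~II without this lemma. Implied constants depend on $f$ and $\K$.

We may choose $\cS$ from the outset so that $d$ and all $\omega-1$, with $1\ne\omega\in\UU\cap\K$, are $\cS$-units. Let $u\notin\cS$ be any place with $|x|_u>1$. Since the iterates of $f$ are monic with $\cS$-integral coefficients,
\begin{equation}
\label{eq:cong}
\bigl|f^{(j)}(x)/x^{d^j}-1\bigr|_u<1,\qquad j\ge0 .
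\end{equation}
By~\eqref{eq:w} and~\eqref{eq:rt}, the quotient $y/x^{d^k}$ is a root of unity in $\K$, and by~\eqref{eq:cong} it equals $1$. So $f(z)=b^d$, where $b=x^{d^{k-1}}$.

Let $c$ be the $\cS$-integer for which $E(X)=f(X)-(X+c)^d$ has degree at most $d-2$. As $f$ has two distinct roots, $E\ne0$. With $\rho=b-z-c$ we have
$$
E(z)=\rho\sum_{i=0}^{d-1}b^i(z+c)^{d-1-i}.
$$
If $\rho=0$, then $z$ is a root of $E$ and we are done. Assume that $\rho\ne0$.

At a place $u$ as above, \eqref{eq:cong} shows that the last sum, divided by $z^{d-1}$, is congruent to the unit $d$. Hence $|\rho|_u\le|z|_u^{-1}$. At the other places outside $\cS$, the numbers $x$, $z$ and $\rho$ are integral. For $v\in\cS$, the equation $b^d=f(z)$ gives $|\rho|_v\ll\max\{1,|z|_v\}$. The product formula for $\rho$ now yields
$$
0\le\hh_\cS(z)-\bigl(\hh(z)-\hh_\cS(z)\bigr)+O(1).
$$
So either $\hh(z)$ is bounded, or $\hh_\cS(z)\ge\hh(z)/3$ and Lemma~\ref{lem:powers} bounds $t$.
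\end{proof}

\end{document}
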